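\documentclass{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kh}{\mathscr H}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bn}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Untwisting Turnbacks in Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelom\"aki proved that if a 3-torus braid and a 2-torus braid of varying lengths are glued to a fixed tangle, then finitely many of the resulting links determine the integral Khovanov homology of them all. The known arguments first simplify the complexes of torus braids, by discrete Morse theory or by repeated Gaussian elimination. We give a short proof in which these complexes are never computed. On two or three strands, the full twist acts as a grading shift on every complex that avoids the identity diagram. Long exact sequences then give the theorem, with explicit index sets and a closed formula for the reduction.
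\end{abstract}

\tableofcontents

\section{Introduction}

The Jones polynomial of a link changes in a predictable way when full twists are added to a bundle of strands, because the full twist acts by scalars on the simple modules of the Temperley--Lieb algebra. For Khovanov homology \cite{Kho00} such a prediction must also account for the differentials. On two strands this is easy. On three strands it has been done by finding small periodic representatives for the complexes of the braids $(\sigma_1\sigma_2)^k$.

There are two methods for finding these representatives. Kelom\"aki \cite{Kel23} constructs a Morse matching on the delooped cube of smoothings and compares the paths between critical cells as $k$ grows. Sch\"utz \cite{Sch22}, \cite[Section 4]{Sch25} writes down the complexes and verifies them by an induction using Bar-Natan's Gaussian elimination \cite{BN07}.

In this paper we leave the cube as it is. Let $\F$ be the normalized complex of the full twist on two or three strands, and let $\U_k$ be the cube of $\F^k$ with its one identity smoothing deleted. Every diagram in $\U_k$ has a turnback, around which a full twist can be undone. We show that this gives $\F\U_k\simeq\U_k[\mu]$ for a fixed bidegree $\mu$. Periodicity follows from the chain
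\[
\F^{k+1}\ \approx\ \F\U_k\ \simeq\ \U_k[\mu]\ \approx\ \F^k[\mu],
\]
where the error in each $\approx$ is a complex that does not depend on $k$. Table~\ref{tab} compares the approaches.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.45\linewidth}|p{0.45\linewidth}}
\textbf{Simplifying the complex} & \textbf{Untwisting turnbacks}\\ \hline
Cancel summands of the cube for every $k$. & Delete one vertex of the cube.\\[3pt]
Track the new differentials through paths or through an induction. & Check that one dot and two saddles are fixed by the full twist.\\[3pt]
Reach negative twists by duality. & Treat all integers at once.
\end{tabular}
\caption{The left column produces explicit complexes. The right column produces only the recursions that the theorem needs.}
\label{tab}
\end{table}

Our application is a new proof of the main theorem of \cite{Kel23}. We write $\Kh^{i,j}$ for integral Khovanov homology.

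\begin{theorem}[Kelom\"aki]\label{thm:intro}
Let $L(k,m)$ be the link obtained by inserting $(\sigma_1\sigma_2)^k$, $\sigma_1^m$ and a fixed tangle into a fixed planar arc diagram. There are finite sets $K,M\subset\Z$ such that every group $\Kh^{i_1,j_1}L(k_1,m_1)$, with $i_1,j_1,k_1,m_1\in\Z$, is isomorphic to a group $\Kh^{i_2,j_2}L(k_2,m_2)$ with $k_2\in K$ and $m_2\in M$.
\end{theorem}

\noindent We prove the detailed form \cite[Theorem 5.10]{Kel23} as Theorem~\ref{thm:main}. It matches whole rectangles of the homology tables, chooses $k_2$ and $m_2$ independently of the bidegree, and includes explicit sets $K,M$ and a linear time algorithm.

In \cite{Kel23} the theorem was combined with computer data to settle further cases of the conjecture of Przytycki and Sazdanovi\'c \cite{PS14} that closed 3-braids have only torsion of order two. Sch\"utz \cite{Sch25} has since proved the conjecture. We do not revisit that application, and we have not optimized our sets $K$ and $M$, which are larger than the ones used for it.

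Several ideas below come from earlier work. The use of two kinds of isomorphism for each twist region, and of the different slopes of the two regions to separate them, is taken from \cite{Kel23}. Splitting off the identity smoothing and untwisting the other diagrams is Rozansky's method for proving that powers of the full twist stabilize \cite{Roz10a}, and Lemma~\ref{lem:compare}(i) is that argument. The action of full twists on diagrams without through-strands is studied by Rozansky \cite{Roz10b} and Willis \cite{Wil18}. The view of grading shifts as eigenvalues of the full twist is developed by Elias and Hogancamp \cite{EH18}, and periodicity in the bidegrees that we meet is known for the categorified projectors \cite{CK12,Hog14}. Our contribution is to derive periodicity from the untwisting alone (Lemmas~\ref{lem:natural} and~\ref{lem:compare}(ii)), without a minimal complex, a projector or an eigenmap. The only results we assume are the basic properties of Bar-Natan's theory listed in Section~\ref{sec:BN}.

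\section{Preliminaries}

All complexes are bounded and their differentials raise the homological degree. We write $K^b(\mathbf B)$ for the homotopy category of complexes over an additive category $\mathbf B$, and $\Sigma$ for its suspension. Objects of $\mathbf B$ are regarded as complexes in degree $0$.

\subsection{Functors on homotopy categories}

The following lemma is standard; compare \cite[Proposition 3.2]{CY18}. We include the proof.

\begin{lemma}\label{lem:extend}
Let $\mathbf A$ be a full additive subcategory of $\mathbf B$ and let $G\colon K^b(\mathbf B)\to K^b(\mathbf B)$ be a triangle functor. Suppose that there are isomorphisms $\theta\colon GA\to A$, natural in $A\in\mathbf A$. Then $G\X\simeq\X$ for every complex $\X$ over $\mathbf A$.
\end{lemma}

\begin{proof}
Using suspensions, extend $\theta$ to objects of $\mathbf A$ placed in any single degree. Suppose that $\X$ vanishes below degree $p$, and let $\pi$ be the projection of $\X$ onto its term in degree $p$. By descending induction on $p$, starting from $\X=0$, we construct an isomorphism $\Theta\colon G\X\to\X$ in $K^b(\mathbf B)$ with $\pi\Theta=\theta\, G\pi$.

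Let $\X'$ be the part of $\X$ in degrees above $p$, with its maps $\pi'$ and $\Theta'$. Let $A$ be the object $\X^p$ placed in degree $p+1$. The differential gives a distinguished triangle
\[
A\xrightarrow{\ d\ }\X'\longrightarrow\X\xrightarrow{\ \pi\ }\Sigma A .
\]
By induction and naturality, $\pi'\Theta'\,Gd=\theta\,G(\pi'd)=\pi'd\,\theta$. A chain map $A\to\X'$ has only one component, and composing with $\pi'$ recovers it. Since $GA\simeq A$, we may therefore cancel $\pi'$ and obtain $\Theta'\,Gd=d\,\theta$. Complete this square to a morphism of triangles. The third map $\Theta$ is an isomorphism because $\theta$ and $\Theta'$ are, and it satisfies $\pi\Theta=\theta\,G\pi$.
\end{proof}

\subsection{Bar-Natan's complexes of tangles}\label{sec:BN}

Let $\mathbf C(p,q)$ be the dotted cobordism category over $\Z$ \cite[Section 11.2]{BN05} for a rectangle with $p$ points on the bottom and $q$ points on the top. Its objects are direct sums of shifted crossingless diagrams $P\{j\}$. Its morphisms are matrices of linear combinations of dotted cobordisms, subject to four relations: a sphere is $0$, a dotted sphere is $1$, two dots on one component give $0$, and a neck equals the sum of the two ways to cut it and dot one side.

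A cobordism $f\colon P\to Q$ has degree $\chi(f)-\frac{p+q}2-2\#\{\text{dots}\}$, which changes by $j'-j$ when $f$ is regarded as a map $P\{j\}\to Q\{j'\}$. Differentials, chain maps and homotopies have internal degree $0$. We put $(\X[i])^t=\X^{t-i}$, and for a bidegree $z=(i,j)$ we abbreviate $\X[z]=\X[i]\{j\}$.

We use the following facts from \cite[Theorems 1 and 2, Section 11.2]{BN05} and \cite{BN07}.

\begin{enumerate}
\item[(B1)] The complex $\bn T$ of an oriented tangle diagram with $n_+$ positive and $n_-$ negative crossings is its cube of smoothings, which does not depend on the orientation, shifted by $(-n_-,\,n_+-2n_-)$. Its homotopy type is an isotopy invariant.
\item[(B2)] A planar arc diagram $D$ glues complexes in the manner of a tensor product, and $\bn{D(T_1,\dots,T_l)}\cong D(\bn{T_1},\dots,\bn{T_l})$. In each input, gluing is additive and respects shifts, mapping cones and homotopies.
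\item[(B3)] A circle can be delooped: $P\sqcup\bigcirc\cong P\{1\}\oplus P\{-1\}$.
\item[(B4)] Let $P$ and $Q$ be diagrams without circles. Together with the vertical segments over their endpoints, they form closed curves on the boundary of a ball. A basis of $\Hom(P,Q)$ is obtained by filling these curves with disjoint discs and giving each disc at most one dot.
\end{enumerate}

For a link diagram, $\Kh^{i,j}(L)=H^{i,j}Z\bn L$, where $Z$ is the additive, grading preserving TQFT functor with $Z(\emptyset)=\Z$. Juxtaposition $\X\Y$, or $fg$ for cobordisms, will mean stacking the second factor on top of the first. From now on composition of morphisms is written with $\circ$.

\subsection{Turnbacks of a braid diagram}

Let $n\in\{2,3\}$ and let $\one$ be the identity diagram on $n$ strands. For $1\le i<n$, let $\cap_i\in\mathbf C(n,n-2)$ be the diagram that joins the bottom points $i$ and $i+1$, and let $\cup_i\in\mathbf C(n-2,n)$ be its reflection. Let $\mathbf I\subset\mathbf C(n,n)$ be the full subcategory of direct sums of shifts of the diagrams $\cap_i\cup_j$. Since $n\le3$, these are all the crossingless matchings other than $\one$.

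As in \cite{Kel23}, braids are oriented upwards and $\sigma_i$ is a negative crossing. For a braid word $w$ with exponent sum $e$ we put $\br w=\bn w\{e\}$. Thus
\[
\br{\sigma_i}=\big(\cap_i\cup_i\{-1\}\to\one\big),\qquad
\br{\sigma_i^{-1}}=\big(\one\to\cap_i\cup_i\{1\}\big),
\]
with $\one$ in homological degree $0$ in both cases. We have $\br{ww'}\cong\br w\br{w'}$, and words representing the same braid have homotopy equivalent complexes.

The half twist is $\Delta=\sigma_1$ for $n=2$ and $\Delta=\sigma_1\sigma_2\sigma_1$ for $n=3$. For $k\in\Z$ we write $\F^k=\br{\Delta^{2k}}$, so that $\F^k\F^l\simeq\F^{k+l}$. All letters of $\Delta^{2k}$ have the same sign. Hence the chain space of $\F^k$ in degree $0$ is $\one$, and it is the last one if $k\ge0$ and the first one if $k\le0$. Deleting it leaves a complex $\U_k$, and there are termwise split exact sequences
\begin{equation}\label{eq:ses}
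0\to\one\to\F^k\to\U_k\to0\quad(k\ge0),\qquad
0\to\U_k\to\F^k\to\one\to0\quad(k\le0).
\end{equation}
Every smoothing in $\U_k$ has a factor $\cap_i\cup_i$. By (B3), $\U_k$ is therefore isomorphic to a complex over $\mathbf I$. This is all that we need to know about it. We abbreviate $\F=\F^1$ and $\U=\U_1$, and we put $\mu=(2-2n,-2n)$. When $n$ has to be displayed we write $\F_n$ and
\[
\mu_2=(-2,-4),\qquad \mu_3=(-4,-6).
\]

\section{Untwisting 2- and 3-torus braids}

The goal of this section is Proposition~\ref{prop:shift}, which says that $\F$ shifts every complex over $\mathbf I$ by $\mu$. We consider a single cap first, then cobordisms between caps, and finally complexes.

\subsection{Adding a half twist to a cap}

\begin{lemma}\label{lem:half}
There are homotopy equivalences $\eta_i\colon\br\Delta\cap_i\to\cap_{n-i}[\mu/2]$.
\end{lemma}

\begin{proof}
The tangle $\Delta\cap_i$ is isotopic to $\cap_{n-i}$, so $\bn{\Delta\cap_i}\simeq\cap_{n-i}$. To orient this tangle we reverse one of the two strands of $\Delta$ that the cap joins. That strand crosses each other strand once, so $n-1$ negative crossings become positive. By (B1), each of them shifts the complex by $(1,3)$. As $\Delta$ has exponent sum $\binom n2$, the complex $\br\Delta\cap_i$ is $\bn{\Delta\cap_i}$ shifted by
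\[
\big(0,\tbinom n2\big)-(n-1)\cdot(1,3).
\]
For $n=2$ and $n=3$ this equals $(1-n,-n)=\mu/2$.
\end{proof}

\subsection{Adding a full twist to a complex}

We do not need formulas for the maps $\eta_i$. The morphism groups between caps are so small that a half twist can only change their generators by signs, and these signs can be removed once the half twist is applied twice.

\begin{lemma}\label{lem:natural}
There are homotopy equivalences $\theta_i\colon\F\cap_i\to\cap_i[\mu]$ such that
\begin{equation}\label{eq:natural}
\theta_l\circ\F f\simeq f\circ\theta_i
\end{equation}
for every homogeneous morphism $f\colon\cap_i\to\cap_l$.
\end{lemma}

\begin{proof}
Put $\psi(f)=\eta_l\circ\br\Delta f\circ\eta_i^{-1}$. This is a homotopy class of maps between complexes concentrated in the same homological degree. It is therefore simply a morphism $\cap_{n-i}\to\cap_{n-l}$, of the same internal degree as $f$. The assignment $\psi$ is additive and respects composition. It is bijective on each group of morphisms of a given degree, because stacking with $\br{\Delta^{-1}}$ is inverse to stacking with $\br\Delta$ up to homotopy. For $\theta_i=\eta_{n-i}\circ\br\Delta\eta_i$ we get
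\[
\theta_l\circ\F f\simeq\psi^2(f)\circ\theta_i .
\]
It suffices to arrange \eqref{eq:natural} for morphisms that, with the identities, generate all others under sums, differences and composition.

Case $n=2$. By (B4), the endomorphisms of $\cap_1$ have a basis consisting of the identity and the dot $\delta$, of degrees $0$ and $-2$. Hence $\psi(\delta)=\pm\delta$ and $\psi^2(\delta)=\delta$.

Case $n=3$. Let $s_1\colon\cap_1\to\cap_2$ and $s_2\colon\cap_2\to\cap_1$ be the saddles. On either diagram let $\delta$ be the dot on the arc that contains the top endpoint, and $\delta'$ the dot on the other arc. By (B4), the endomorphisms of $\cap_i$ have the basis $\mathrm{id},\delta,\delta',\delta\circ\delta'$, and $\Hom(\cap_i,\cap_{3-i})$ has the basis $s_i,\delta\circ s_i$, of degrees $-1$ and $-3$. Neck cutting gives $s_{3-i}\circ s_i=\delta+\delta'$. So $\delta,s_1,s_2$ are generators.

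On every smoothing, $\br\Delta\delta$ is a dot at the top endpoint. Such a dot commutes with all cobordisms, and in particular with $\eta_i$, so $\psi(\delta)=\delta$. Since $s_i$ generates the infinite cyclic group of morphisms $\cap_i\to\cap_{3-i}$ of degree $-1$, there are signs $\eps_1,\eps_2$ with $\psi(s_1)=\eps_1s_2$ and $\psi(s_2)=\eps_2s_1$. Thus $\psi^2$ multiplies both saddles by the same sign $\eps_1\eps_2$. After replacing $\theta_2$ by $\eps_1\eps_2\theta_2$, relation \eqref{eq:natural} holds for $\delta$, $s_1$ and $s_2$.
\end{proof}

\begin{proposition}\label{prop:shift}
For every complex $\X$ over $\mathbf I$ and every $k\in\Z$ we have $\F^k\X\simeq\X[k\mu]$.
\end{proposition}

\begin{proof}
Every morphism $\cap_i\cup_j\to\cap_l\cup_t$ is a linear combination of stacked morphisms $fg$ with $f\colon\cap_i\to\cap_l$ and $g\colon\cup_j\to\cup_t$. Indeed, stacking two unions of discs gives a union of discs: for $n=2$ nothing is glued, and for $n=3$ two discs are glued along an arc. Every placement of dots arises in this way, so we obtain the whole basis of (B4).

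By Lemma~\ref{lem:natural}, the equivalences $\theta_i\,\mathrm{id}\colon\F\cap_i\cup_j\to\cap_i\cup_j[\mu]$ commute up to homotopy with every $fg$, and hence with all morphisms. Extending them to shifts and direct sums, we can apply Lemma~\ref{lem:extend} to $\mathbf A=\mathbf I$ and $G\X=\F\X[-\mu]$. This gives $\F\X\simeq\X[\mu]$. Stacking with $\F^{-1}$ gives $\F^{-1}\X\simeq\X[-\mu]$, and the claim follows by iteration.
\end{proof}

\section{Gluing the braids into links}

Fix a 3-input planar arc diagram $D$ without outer boundary and a tangle diagram $T$ such that
\[
L(k,m)=D\big((\sigma_1\sigma_2)^k,\sigma_1^m,T\big)
\]
is an oriented link diagram. We count full twists and move the remainders into the fixed part of the diagram. So let $r\in\{0,1,2\}$ and $r'\in\{0,1\}$. For complexes $\X$ over $\mathbf C(3,3)$ and $\Y$ over $\mathbf C(2,2)$, and for $z\in\Z^2$, define
\[
h^z(\X,\Y)=H^z\,Z\,D\big(\br{(\sigma_1\sigma_2)^r}\X,\ \br{\sigma_1^{r'}}\Y,\ \bn T\big),
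\qquad h^z(k,m)=h^z(\F_3^k,\F_2^m).
\]
On three strands $(\sigma_1\sigma_2)^3=\Delta^2$. Hence for $k_1=3k+r$ and $m_1=2m+r'$ we have
\begin{equation}\label{eq:translate}
\Kh^{i,j}L(k_1,m_1)\cong h^{(i,\;j+2k_1+m_1)}(k,m).
\end{equation}

\subsection{Comparing consecutive full twists}

Fix one argument of $h^z$ and denote the resulting function of the other argument by $g^z$. By (B2), $g^z$ is homotopy invariant, satisfies $g^{z+w}(\X[w])\cong g^z(\X)$, and turns termwise split short exact sequences into long exact sequences. We call $\X$ \emph{negligible at $z$} if $g^{z+(t,0)}(\X)=0$ for $t=-1,0,1$. If the first or the last term of such a short exact sequence is negligible at $z$, then the other two terms have isomorphic groups $g^z$.

\begin{lemma}\label{lem:compare}
The following hold for all $k\in\Z$, with $\F,\U,\mu$ taken on the number of strands of the free argument.
\begin{enumerate}
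\item[(i)] If $\U$ is negligible at $z-k\mu$, then $g^z(\F^k)\cong g^z(\F^{k+1})$.
\item[(ii)] If $\one$ is negligible at $z$ and $\F$ is negligible at $z+\mu$, then $g^z(\F^k)\cong g^{z+\mu}(\F^{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Stacking $\F^k$ under $0\to\one\to\F\to\U\to0$ gives $0\to\F^k\to\F^k\F\to\F^k\U\to0$. By Proposition~\ref{prop:shift} the last term is equivalent to $\U[k\mu]$, which is negligible at $z$.

(ii) We have
\[
g^z(\F^k)\cong g^z(\U_k)\cong g^{z+\mu}(\F\U_k)\cong g^{z+\mu}(\F\F^k).
\]
The first isomorphism comes from \eqref{eq:ses}, the second from Proposition~\ref{prop:shift}, and the third from \eqref{eq:ses} with $\F$ stacked under it.
\end{proof}

\subsection{Separating the two twist regions}

The vectors $\mu_3$ and $\mu_2$ are linearly independent, so we can write $z=x(z)\mu_3+y(z)\mu_2$. Explicitly,
\[
x(i,j)=\tfrac12(j-2i),\qquad y(i,j)=\tfrac12(3i-2j).
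\]
Put $\|z\|=\max(|x(z)|,|y(z)|)$. Then $\|(1,0)\|\le2$, and $(0,1)$, $(1,1)$, $(1,2)$ have norm at most $1$. Let $\kappa$ be the number of crossings of $T$, let $\lambda$ be the number of Seifert circles of $L(0,0)$, and put
\[
R=2\kappa+\lambda+26 .
\]

\begin{lemma}\label{lem:bound}
If each of $\X$ and $\Y$ is one of $\one,\F,\U$, then $h^z(\X,\Y)=0$ whenever $\|z\|>R$.
\end{lemma}

\begin{proof}
The chain groups come from smoothings of a link diagram with at most $\kappa+13$ crossings, since the two braids have at most $4+6$ and $1+2$ crossings. The oriented smoothing has $\lambda$ circles, so every smoothing has at most $\lambda+\kappa+13$. In the bidegree of a generator, each circle contributes $\pm(0,1)$ and each crossing contributes $0$, $\pm(0,1)$, $\pm(1,1)$ or $\pm(1,2)$. The sum has norm at most $R$.
\end{proof}

\begin{proposition}\label{prop:rec}
For all $k,m\in\Z$, $z\in\Z^2$ and $\eps=\pm1$ there are isomorphisms
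\begin{align}
h^z(k,m)&\cong h^{z}(k-\eps,m) &&\text{if }|k-x(z)|>R+6,\label{eq:k1}\\
h^z(k,m)&\cong h^{z-\eps\mu_3}(k-\eps,m) &&\text{if }|x(z)|>R+6,\label{eq:k2}\\
h^z(k,m)&\cong h^{z}(k,m-\eps) &&\text{if }|m-y(z)|>R+6,\label{eq:m1}\\
h^z(k,m)&\cong h^{z-\eps\mu_2}(k,m-\eps) &&\text{if }|y(z)|>R+6.\label{eq:m2}
\end{align}
\end{proposition}

\begin{proof}
Let $\X$ be one of the 3-strand complexes $\one,\F,\U$, and take $g=h(\X,-)$. Suppose that $|x(z)|>R+2$. Since $x(\mu_2)=0$, Lemma~\ref{lem:bound} shows that the 2-strand complex $\U$ is negligible at $z-m\mu_2$ for every $m$. By Lemma~\ref{lem:compare}(i), the group $h^z(\X,\F_2^m)$ does not depend on $m$. It vanishes for $m=0$, and so it vanishes for all $m$.

Now fix $m$ and take $g=h(-,\F_2^m)$. By the previous paragraph, the 3-strand complexes $\one,\F,\U$ are negligible at every $z$ with $|x(z)|>R+4$. Since $x(\mu_3)=1$, Lemma~\ref{lem:compare} gives
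\begin{align*}
h^z(k,m)&\cong h^z(k+1,m)&&\text{if }|k-x(z)|>R+4,\\
h^z(k,m)&\cong h^{z+\mu_3}(k+1,m)&&\text{if }|x(z)|>R+5.
\end{align*}
This proves \eqref{eq:k1} and \eqref{eq:k2} for $\eps=-1$. For $\eps=1$, replace $k$ by $k-1$, and in the second line also replace $z$ by $z-\mu_3$. Exchanging the two arguments of $h$, together with $x$ and $y$, proves \eqref{eq:m1} and \eqref{eq:m2}.
\end{proof}

\subsection{Reduction to finitely many links}

If $|k|$ is large, then so is one of $|x(z)|$ and $|k-x(z)|$, and a full twist can be removed. This gives the detailed form of the main theorem. Theorem~\ref{thm:intro} is the case $a=b=0$.

\begin{theorem}\label{thm:main}
Let $D,T,\kappa,\lambda$ be as above, let $a,b\in\Z_{\ge0}$, and put
\[
N=2\kappa+\lambda+2a+b+32,\qquad K=\{-6N,\dots,6N+2\},\qquad M=\{-4N,\dots,4N+1\}.
\]
For all $k_1,m_1\in\Z$ there are $k_2\in K$ and $m_2\in M$ with the following property. For all $i_1,j_1\in\Z$ there are $i_2,j_2\in\Z$ such that
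\[
\Kh^{i_1+c,\,j_1+d}L(k_1,m_1)\cong\Kh^{i_2+c,\,j_2+d}L(k_2,m_2)
\]
for all $0\le c\le a$ and $0\le d\le b$. The numbers $i_2,j_2,k_2,m_2$ are computed by a linear time algorithm.
\end{theorem}

\begin{proof}
The algorithm is the following.
\begin{enumerate}
\item Write $k_1=3k+r$ and $m_1=2m+r'$ with $r\in\{0,1,2\}$ and $r'\in\{0,1\}$. Put $z=(i_1,\,j_1+2k_1+m_1)$.
\item While $|k|>2N$, let $\eps$ be the sign of $k$. If $\eps x(z)>N$, replace $(z,k)$ by $(z-\eps\mu_3,\,k-\eps)$. Otherwise replace $k$ by $k-\eps$.
\item While $|m|>2N$, do the same with $m,y,\mu_2$ in place of $k,x,\mu_3$.
\item Return $k_2=3k+r$, $m_2=2m+r'$ and $(i_2,j_2)=z-(0,\,2k_2+m_2)$.
\end{enumerate}
There are at most $|k_1|+|m_1|$ iterations. The final values of $k$ and $m$ are the points of $[-2N,2N]$ nearest to their initial values. Hence $k_2\in K$ and $m_2\in M$, and neither depends on $i_1$ or $j_1$.

Let $w=(c,d)$ with $0\le c\le a$ and $0\le d\le b$. By \eqref{eq:translate}, it remains to check that no iteration changes the isomorphism type of $h^{z+w}(k,m)$. Note that $\|w\|\le2a+b=N-(R+6)$. In Step 2, if $\eps x(z)>N$, then $|x(z+w)|>R+6$ and \eqref{eq:k2} applies at $z+w$. Otherwise
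\[
\eps\big(k-x(z)\big)=|k|-\eps x(z)>N,
\]
so $|k-x(z+w)|>R+6$ and \eqref{eq:k1} applies at $z+w$. Step 3 is justified in the same way by \eqref{eq:m2} and \eqref{eq:m1}.
\end{proof}

\begin{remark}
The loops can be replaced by a closed formula. Each subtraction of $\eps\mu_3$ lowers $\eps x(z)$ by one. In total, Step 2 therefore subtracts $\eps t\mu_3$ from $z$, where in terms of the initial values
\[
t=\max\Big(0,\ \min\big(|k|-2N,\ \lceil\eps x(z)\rceil-N\big)\Big).
\]
The same holds for Step 3, so a bounded number of arithmetic operations suffices. For a particular family, $R$ can be replaced by any integer for which Lemma~\ref{lem:bound} holds for all $r,r'$, with $N=R+6+2a+b$. Finding the least such integer is a finite computation.
\end{remark}

\end{document}
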